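# The resurgent Euler–Maclaurin formula, one Fourier coefficient at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Costin and Garoufalidis proved that the Euler–Maclaurin series of a resurgent function has an explicit resurgent Borel transform. They also proved that the remainder equals the Borel sum plus exponentially small terms from the singularities in a vertical strip. Their proofs are two separate residue calculations. We derive both theorems from one application of Cauchy's theorem to a Fourier coefficient. No residue is computed, and we do not use Hadamard products, the Abel–Plana formula or the partial fraction expansion of the cotangent.

## 1. The theorems

The Euler–Maclaurin remainder and its formal series are

$$R(f,N)=\sum_{k=1}^N f\Big(\frac kN\Big)-N\int_0^1f(x)\,dx-\frac{f(1)-f(0)}2,$$

$$\hat R(f,N)=\sum_{n\ge1}\frac{B_{2n}}{(2n)!}\,\frac{f^{(2n-1)}(1)-f^{(2n-1)}(0)}{N^{2n-1}}.$$

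The Borel and Laplace transforms are

$$\mathcal B(N^{-j-1})=\frac{p^j}{j!},\qquad \mathcal L\varphi(N)=\lim_{P\to\infty}\int_0^Pe^{-Np}\varphi(p)\,dp.$$

Put $\Omega=2\pi i\mathbb Z\setminus\{0\}$ and $h(z)=f(z+1)-f(z)$, and define

$$G_f(p)=-\sum_{\omega\in\Omega}\frac{h'(p/\omega)}{\omega^2}
=\frac1{4\pi^2}\sum_{n\ne0}\frac1{n^2}\Big[f'\Big(1+\frac p{2\pi in}\Big)-f'\Big(\frac p{2\pi in}\Big)\Big].\tag{1}$$

The authors of [CG] name their Theorems 2 and 4 as their main results (we use the arXiv numbering). Theorem A below contains their Theorem 4 and its special case, Proposition 1.2. Theorem B is their Theorem 2. Section 5 checks the correspondence.

### The exact formula

Let $\Lambda$ be a finite, possibly empty, set of non-real points with distinct real parts in $(0,1)$. Cut the strip $0\le\operatorname{Re}z\le1$ along the vertical ray leading from each $\lambda\in\Lambda$ away from the real axis. Call the cut strip $D$. Write $J_\lambda f(u)$ for the jump of $f$ at the point $\lambda+u$ of the cut, right bank minus left bank. We assume:

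**(H1)** $f$ is holomorphic on $D$ and extends holomorphically to each bank of each cut, except at the tip. Also $f(z)=o(e^{2\pi|\operatorname{Im}z|})$ uniformly in $D$ as $|\operatorname{Im}z|\to\infty$.

**(H2)** $e^{-2\pi|u|}J_\lambda f(u)$ is absolutely integrable at infinity along each cut.

The Hankel contour $H_\lambda$ comes from infinity along the left bank, goes round $\lambda$ on a small circle, and returns along the right bank. The two banks are always integrated together. Put

$$I_\lambda(\xi)=\int_{H_\lambda}e^{-\xi z}f(z)\,dz,\qquad \Omega_\lambda=\{\omega\in\Omega:\operatorname{Re}(\omega\lambda)>0\}.$$

**Theorem A.** Assume (H1) and (H2).

(a) For every integer $N\ge1$,

$$R(f,N)=\mathcal LG_f(N)+N\sum_{\lambda\in\Lambda}\ \sum_{\omega\in\Omega_\lambda}I_\lambda(N\omega).\tag{2}$$

The series converge geometrically. The integral $\mathcal LG_f(s)$ converges at $s=1$ and is holomorphic for $\operatorname{Re}s>1$.

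(b) Suppose $f(\lambda+u)=O(|u|^b)$ as $u\to0$. Let $M\ge0$ be an integer with $b+M>-1$, and let $F^{(M)}=f$ on $D$. Then, for $\omega\in\Omega_\lambda$,

$$I_\lambda(N\omega)=(N\omega)^M\,e^{-N\omega\lambda}\int_0^\infty e^{-Np}\,\frac1\omega\,J_\lambda F\Big(\frac p\omega\Big)\,dp.\tag{3}$$

### The Borel transform

A germ is *continuable outside* a closed discrete set $Z$ if it continues analytically along every path that avoids $Z$ after its starting point.

It is *exponentially bounded* if the following holds on every truncated sector $\{|z|>\rho,\ \theta_1<\arg z<\theta_2\}$ that misses $Z$: each branch is $O(e^{a|z|})$ at infinity in each closed subsector, for some $a\geq0$. A germ with both properties is *resurgent*.

**Theorem B.** Let $f$ be holomorphic near $0$ and near $1$.

(a) $\mathcal B\hat R(f,\cdot)$ is the Taylor series of $G_f$ at $0$.

(b) If both germs of $f$ are continuable outside $Z$, then $G_f$ is continuable, term by term in (1), outside the closed discrete set

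$$\mathcal N=\{\omega\zeta,\ \omega(\zeta-1):\ \omega\in\Omega,\ \zeta\in Z\}.$$

(c) Let $\gamma$ be a path of continuation as in (b), and let $a\ge0$. If $|h'(z)|\le Ce^{a|z|}$ along all the paths $\gamma/\omega$, then $|G_f(p)|\le\frac C{12}e^{a|p|/2\pi}$ along $\gamma$. If $f$ is resurgent, so is $G_f$.

## 2. Earlier proofs, and what is new

**The exact formula.** The proof in [CG, §3] has five stages:

1. Apply the residue theorem to $f(z)\cot\pi Nz$ on an indented rectangle.
2. Apply Cauchy's theorem to each half of the rectangle to change the kernel.
3. Take limits on four quarter-circles.
4. Identify four edge integrals with Laplace transforms, using a logarithmic series.
5. Expand the kernel in a geometric series on each Hankel contour.

For $\Lambda=\emptyset$, their Appendix A gives a shorter argument that quotes the Abel–Plana formula. I know of no simpler published proof of the full theorem.

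**The Borel transform.** In [CG, §2] it is written as a Hadamard product, turned into a contour integral, and evaluated by summing residues. Garoufalidis and Kashaev [GK, §2.2] use the same method.

The shortest earlier method I know is that of Marmi and Sauzin [MS, §4], who treat closely related series; see also [Sa, §4.3] and [AM, §3.1]. It combines Taylor's formula with the partial fraction expansion of $\coth$, or equivalently with Euler's formula

$$\frac{B_m}{m!}=-\sum_{\omega\in\Omega}\omega^{-m}\qquad(m\ge2).\tag{4}$$

**Classical tools.** Expressing the trapezoidal error through Fourier coefficients is Poisson summation. Lyness [Ly] computed Fourier coefficients by contour deformation and used this to adjust the Euler–Maclaurin expansion for poles. The relations between the Poisson, Abel–Plana and Euler–Maclaurin formulas are studied in [BFSS]. I claim no novelty for these tools.

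**What is new.** The contribution is a single short proof of both theorems, based on two observations.

- In the variable $p=\omega z$, the Fourier coefficient of frequency $N\omega$ is already a Laplace integral with kernel $e^{-Np}$, plus Hankel integrals. It supplies one term of (1) and the matching exponentially small terms. There is no need to introduce the cotangent and then take it apart again.
- The Borel transform needs no separate calculation. It follows from the exact formula for polynomials.

If (4) is granted, the known proof of Theorem B(a) alone is as short as ours. Here (4) is a consequence of the argument.

The proof also gives slightly more than [CG]. Formula (2) requires neither resurgence nor any condition on the type of the singularities.

Besides elementary complex analysis and dominated convergence, we use one textbook fact: *a continuous periodic function with absolutely summable Fourier coefficients equals the sum of its Fourier series* [SS, Chapter 2, Corollary 2.3].

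## 3. Proof of Theorem A

Every term of (2) vanishes for the function $z$. Subtracting a multiple of $z$, we may therefore assume in part (a) that $f(0)=f(1)$, that is, $h(0)=0$.

**Step 1: the remainder is a sum of Fourier coefficients.** Let $c(\omega)=\int_0^1e^{-\omega x}f(x)\,dx$. Two integrations by parts give $c(\omega)=O(|\omega|^{-2})$ on $\Omega$. Hence $f(x)=c(0)+\sum_{\omega\in\Omega} c(\omega)e^{\omega x}$ on $[0,1]$. Summing over $x=1/N,\dots,N/N$ leaves only the frequencies divisible by $N$:

$$R(f,N)=N\sum_{\omega\in\Omega}c(N\omega).\tag{5}$$

**Step 2: one coefficient.** Fix $\omega$, and push the path $[0,1]$ to infinity in the vertical direction $1/\omega$. In that half-plane

$$|e^{-N\omega z}|=e^{-N|\omega||\operatorname{Im}z|}\le e^{-2\pi|\operatorname{Im}z|},$$

so the integrals over the horizontal pieces tend to zero by (H1).

What remains are the Hankel contours in that half-plane and the two edges $z=p/\omega$ and $z=1+p/\omega$, with $p\ge0$. On both edges $e^{-N\omega z}=e^{-Np}$. Cauchy's theorem gives

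$$\boxed{\ c(N\omega)=-\int_0^\infty e^{-Np}\,\frac{h(p/\omega)}\omega\,dp+\sum_{\lambda:\ \omega\in\Omega_\lambda}I_\lambda(N\omega).\ }\tag{6}$$

The Hankel integrals converge by (H2), so the first integral converges too, as an improper integral.

**Step 3: add up.** On $H_\lambda$ we have $|\operatorname{Im}z|\ge\delta$ for some $\delta>0$. Hence, for $\omega\in\Omega_\lambda$,

$$|e^{-N\omega z}|\le e^{-\delta(N|\omega|-2\pi)}\,e^{-2\pi|\operatorname{Im}z|}.$$

By (H2), $I_\lambda(N\omega)=O(e^{-\delta N|\omega|})$.

For the edge terms, put $K(p)=-\sum_{\omega\in\Omega} h(p/\omega)/\omega$. From (H1) and $h(0)=0$ we get $|h(iy)|\le C|y|e^{2\pi|y|}$ for real $y$. Therefore

$$\Big|\frac{h(p/\omega)}\omega\Big|\le\frac{C\,p\,e^{p/2}}{|\omega|^2}\qquad(p\ge0,\ |\omega|\ge4\pi).\tag{7}$$

The two remaining terms, $\omega=\pm2\pi i$, are $o(e^p)$, and their Laplace integrals converge by Step 2. So $K(p)=o(e^p)$, and dominated convergence lets us compute $\mathcal LK(N)$ term by term. Substituting (6) in (5) gives (2) with $N\mathcal LK(N)$ in place of $\mathcal LG_f(N)$.

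Finally $K(0)=0$, and $K'=G_f$ because (1) converges locally uniformly on $[0,\infty)$. Integration by parts gives $s\mathcal LK(s)=\mathcal LG_f(s)$ for $s=1$ and for $\operatorname{Re}s>1$. The left side is holomorphic in that half-plane. This proves (a).

**Part (b).** Primitives of $f$ are again $o(e^{2\pi|\operatorname{Im}z|})$ along the banks. So $M$ integrations by parts give

$$I_\lambda(N\omega)=(N\omega)^M\int_{H_\lambda}e^{-N\omega z}F(z)\,dz.$$

If $b$ is an integer, lower it slightly, keeping $b+M>-1$. Integrating radially $M$ times from a fixed small circle gives $F(\lambda+u)=O(1+|u|^{b+M})$. We may therefore shrink the circle of $H_\lambda$ to a point, leaving the integral of the jump along the cut. The substitution $z=\lambda+p/\omega$ gives (3). ∎

## 4. Proof of Theorem B

**(a)** First let $f$ be a polynomial. Then $\hat R(f,N)$ terminates and equals $R(f,N)$. This is the algebraic case of the Euler–Maclaurin formula: apply the identity

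$$\sum_{k=0}^{N-1}e^{k\partial/N}\,\partial=\frac{\partial}{e^{\partial/N}-1}\,(e^\partial-1),\qquad \partial=\frac d{dz},$$

to a primitive of $f$ and evaluate at $0$.

Theorem A now gives $\hat R(f,N)=\mathcal LG_f(N)$ for all integers $N\ge1$. Since $G_f$ is a polynomial, both sides are polynomials in $1/N$. Hence $\mathcal B\hat R=G_f$.

For general $f$, the series (1) converges uniformly near $0$. The coefficient of $p^j$, both in $\mathcal B\hat R$ and in $G_f$, is a constant independent of $f$ times $h^{(j+1)}(0)$. The polynomial $z^{j+2}$, for which $h^{(j+1)}(0)\neq0$, shows that the two constants agree. This proves (a). The equality of the constants is (4).

**(b)** Let $h'$ be holomorphic and bounded on $|z|<r$. On any disc $|p|<\rho$, the terms of (1) with $|\omega|\ge\rho/r$ sum to a holomorphic function. The other terms are finitely many dilates of $h'$, and each continues along every path that avoids $\mathcal N$.

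The nonzero points of $Z\cup(Z-1)$ are bounded away from $0$, so $\mathcal N$ meets each disc in a finite set.

**(c)** The estimate follows from (1), because $|p/\omega|\le|p|/2\pi$ and, by (4), $\sum|\omega|^{-2}=1/12$.

Now let $f$ be resurgent, and continue $G_f$ along a path $\gamma$ into a truncated sector that misses $\mathcal N$. Since $k\mathcal N\subset\mathcal N$ for all integers $k\geq1$, the full open sector $V$ misses $\mathcal N$. Hence the sectors $V/\omega=\pm iV$ miss $Z\cup(Z-1)$.

For all but finitely many $\omega$, the path $\gamma/\omega$ stays in $|z|<r$, and so gives the branch of $h'$ that is holomorphic at $0$. Thus (1) involves only finitely many branches of $h'$ on $\pm iV$.

By Cauchy's inequality, each of these is $O(e^{a|z|})$ at infinity in closed subsectors. For the branches holomorphic at $0$, the bound holds down to the vertex. Summing in (1) gives $G_f(p)=O(e^{a|p|/2\pi})$ at infinity in closed subsectors of $V$. ∎

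## 5. Correspondence with the statements in [CG]

### Their Theorem 2

Three phrases in that statement need to be made precise.

- The regularity of $f'$ at $0$ and $1$ means holomorphy, as in their proof. Continuity alone would not define $\hat R$.
- The singularities of $G_f$ are *contained* in $\mathcal N$, since they can cancel.
- The exponential bound is meant away from the singularities. The first assertion of Theorem B(c) is the estimate made in their proof.

The last two readings are forced. For $f(z)=1/(z-2)$, formula (1) gives

$$G_f(p)=\sum_{n\text{ odd}}(p-2\pi in)^{-2}.$$

The poles with $n$ even cancel, and the remaining ones tend to infinity.

### Their Proposition 1.2 and Theorem 4

Their hypothesis (A1) gives (H1) with $\Lambda=\emptyset$, and then (2) is their Proposition 1.2.

In their Theorem 4, the clause of (A1) that forbids singularities must be dropped, and the rays in (A2) must point away from the real axis. For singularities inside the strip, their (A2) and (A4) then give (H1) and (H2).

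Their (A3) says that $f(\lambda+u)$ is $u^\alpha(\log u)^\beta$ times a holomorphic germ. This gives $f(\lambda+u)=O(|u|^b)$ for every $b<\alpha$.

If every $\alpha>-1$, take $M=0$ in (3) and write $\omega=-2\pi im$. Formula (2) becomes

$$R(f,N)=\mathcal LG_f(N)+N\sum_{\lambda\in\Lambda}\ \sum_{\substack{m\in\mathbb Z\\ m\operatorname{Im}\lambda>0}}e^{2\pi imN\lambda}\,\mathcal LG_{f,\lambda,m}(N),$$

where

$$G_{f,\lambda,m}(p)=\frac i{2\pi m}\,J_\lambda f\Big(\frac{ip}{2\pi m}\Big).$$

This is their Theorem 4(a) with the indexing corrected. The printed sums start at $m=0$, where $G_{f,\lambda,m}$ is undefined.

If $\alpha\le-1$, every $M\ge\lfloor-\alpha\rfloor$ satisfies $\alpha+M>-1$. Formula (3) is then the explicit form of their Theorem 4(b), with the same number of integrations by parts.

The case $N=1$ is the reason we kept the two edges together in (6). The function $e^{-2\pi iz}/(z+1)$ satisfies (A1), but for $N=1$ its two upper edge integrals diverge separately.

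### Singularities on the edges of the strip

Hypothesis (A2) also allows non-real singularities with real part $0$ or $1$. Then $G_f$ is in general singular on $(0,\infty)$, so $\mathcal LG_f$ needs a prescription, which [CG] does not give. Our proof covers this case with the following one.

Split (1) into four series, according to the endpoint $x\in\{0,1\}$ and the sign of $n$. Integrate each against $e^{-Np}$ along

$$p(t)=t\pm i\varepsilon\min(t,1),\qquad 0\le t\le P,$$

with $\varepsilon>0$ small and the sign chosen so that $x+p(t)/\omega$ lies in the strip. Define $\mathcal LG_f(N)$ by adding the four integrals and letting $P\to\infty$.

**Claim.** If $f(\lambda+u)=O(|u|^{-B})$ at each edge singularity, for some $B\ge0$, as (A3) ensures, then (2) holds with the sum over the interior singularities only.

*Proof.* In Step 2, use the sides $z=x+p(t)/\omega$. For small $\varepsilon$ they miss the Hankel contours. On each side replace $f(z)$ by $f(z)-f(x)$. The subtracted terms integrate to $f(x)/(N\omega)$, and they cancel because $f(0)=f(1)$.

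In Step 3, treat the four resulting series in place of $K$. The point $z$ has height $|\operatorname{Im}z|=t/|\omega|$, and its distance from the edge $\operatorname{Re}z=x$ is

$$\frac{\varepsilon\min(t,1)}{|\omega|}\ \ge\ \frac{\varepsilon|\operatorname{Im}z|}{1+t}.$$

Near an edge singularity $|\operatorname{Im}z|$ is bounded below, so $f(z)=O((1+t)^B)$ there, uniformly in $\omega$. The bound (7) becomes $C|\omega|^{-2}\,t(1+t)^Be^{t/2}$, and the terms with $|\omega|=2\pi$ are still $o(e^t)$. Dominated convergence and integration by parts apply as before. ∎
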